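\documentclass{llncs}
\usepackage{amssymb,amsmath,url}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\fd}{Fr\'echet distance}
\newcommand{\fm}{Fr\'echet matching}
\newcommand{\R}{\mathbb{R}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\bfseries\sffamily #1.}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Locally Correct Fr\'echet Matchings\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
A matching between two curves is \emph{locally correct} if it realizes the \fd\ of every pair of subcurves that it matches. Buchin, Buchin, Meulemans, and Speckmann computed such a matching in $O(N^3 \log N)$ time for polygonal curves with $N$ edges in total, and asked whether the linear overhead over computing the \fd\ can be reduced. We remove this overhead. For curves with $m$ and $n$ edges, where $N = m+n$, we compute a locally correct \fm\ in $O(mn \log N)$ time and $O(N)$ space. The algorithm is exact and deterministic, and it needs neither general position nor parametric search.
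\end{abstract}

\section{Introduction}\label{sec:introduction}

The \fd\ of two curves is obtained by traversing both from start to end, keeping the largest distance between simultaneously visited points as small as possible. An optimal traversal is a \emph{\fm}. For tasks such as morphing and alignment, the matching is the desired output. Optimality alone then says little: one distant pair of points determines the \fd, and the rest of the matching can be needlessly loose.

Buchin, Buchin, Meulemans, and Speckmann~\cite{lcfm} therefore proposed \emph{locally correct} matchings, which remain optimal when restricted to any time interval. They showed that two polygonal curves with $m$ and $n$ edges always have one, and computed it in $O((m+n)mn\log(mn))$ time. Their algorithm finds a bottleneck, cuts both curves there, and starts afresh on the two parts. The cuts can be unbalanced, so the bound exceeds that of Alt and Godau~\cite{ag} for the distance by a factor $m+n$. They left open whether this factor can be reduced.

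\paragraph{Results}
We compute a locally correct \fm\ in $O(mn\log N)$ time and $O(N)$ space, where $N=m+n$. This equals the time bound of Alt and Godau. We also cut at bottlenecks, but we keep the work that was done to find them. The algorithm maintains two staircases of cells in the free space diagram, one above and one below the matching, and repeatedly takes the worst obstacle on either of them. If only one staircase contains the obstacle, that staircase moves inward to avoid it. If both do, we cut. Since the staircases never move outward, the whole recursion sweeps the diagram only once.

Section~\ref{sec:stable} reduces local correctness to a property that we call stability, which also takes care of ties. Section~\ref{sec:algorithm} presents and analyzes the algorithm. Section~\ref{sec:runs} provides the data structure that finds the worst obstacle in logarithmic time.

\paragraph{Related work}
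To our knowledge, $O(N^3\log N)$ was the best known bound for this problem. It is the bound quoted in 2025 by Har-Peled, Raichel, and Robson~\cite{unleashed}, who call these matchings \emph{retractable} and compute them for the discrete \fd\ and for a relaxation that allows backtracking along edges. The discrete case was already solved in $O(mn)$ time in~\cite{lcfm}. Buchin~\etal~\cite{leash} computed the \fd\ in $O(mn\log^2 N)$ time without a decision procedure. They conjectured that their framework could avoid the linear overhead for locally correct matchings, but noted that it propagates too little information. Rote~\cite{rote} introduced lexicographic \fm s, which optimize the time spent above each distance, and computed them in polynomial time for curves in general position. Maheshwari, Sack, and Scheffer~\cite{integral} refined local correctness to local optimality.

The distance itself can be computed faster than in $O(N^2\log N)$ time~\cite{soviets,chanhair}. The current bound, due to Chan and Hair~\cite{chanhair}, is $N^2(\log\log N)^{O(1)}/\log^2 N$ expected time. By Bringmann's reduction~\cite{bringmann}, time $O(N^{2-\delta})$ for a constant $\delta>0$ would refute the Orthogonal Vectors hypothesis. This applies to our problem too, as the distance can be read off a polygonal \fm.

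Several ingredients come from earlier work. Cutting at bottlenecks is from~\cite{lcfm}, and keeping envelopes of truncated distance functions for each row and column is from~\cite{leash}. Sweeping a planar graph with its uppermost path goes back to Ford and Fulkerson~\cite{ff}. Stability is in the spirit of Rote's lexicographic criterion and of Stout's strict $L_\infty$ isotonic regression~\cite{strict}. Our base case is such a regression problem. We solve it by pooling adjacent violators~\cite{pav}, using envelopes as in~\cite{strict,weighted}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Curves}
Let $P:[0,m]\to\R^d$ and $Q:[0,n]\to\R^d$ be polygonal curves with vertices $p_i=P(i)$ and $q_j=Q(j)$, affine between consecutive integers. The dimension $d$ is constant, distances are Euclidean, and we work on a real RAM with square roots. We assume that no edge has length zero. Such an edge can be deleted beforehand and traversed afterwards while the other curve waits, which does not affect local correctness. We also assume $m,n\geq1$, since every matching of a point to a curve is locally correct.

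\paragraph{\fm s}
A \emph{matching} is a pair $(\sigma,\theta)$ of continuous non-decreasing surjections from $[0,1]$ onto $[0,m]$ and $[0,n]$. The \emph{\fd} $\delta_\mathrm{F}(P,Q)$ is the infimum over all matchings of $\max_t|P(\sigma(t))-Q(\theta(t))|$. Following~\cite{lcfm}, a matching is \emph{locally correct} if
\[
\max_{a\leq t\leq b}|P(\sigma(t))-Q(\theta(t))| \;=\; \delta_\mathrm{F}\bigl(P|_{[\sigma(a),\sigma(b)]},\,Q|_{[\theta(a),\theta(b)]}\bigr)
\]
whenever $0\leq a\leq b\leq1$. The inequality ``$\geq$'' holds for every matching.

\paragraph{Free space diagrams}
On the diagram $[0,m]\times[0,n]$ we consider the function $f(x,y)=|P(x)-Q(y)|^2$, whose sublevel sets are the free spaces of~\cite{ag}. We call $f(z)$ the \emph{value} of the point $z$. Points are ordered coordinatewise, so a matching is a monotone path from $(0,0)$ to $(m,n)$. \emph{Cell} $(i,j)$, in column $i$ and row $j$, is the closed square $[i-1,i]\times[j-1,j]$. On each cell, $f$ is the squared norm of an affine map and hence convex. On the vertical cell sides in row $j$ we have
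\begin{equation}\label{eq:parabola}
f(a,y)=g_a(y), \qquad\text{where}\quad g_a(y)=h_a+\lambda\,(y-\tau_a)^2 .
\end{equation}
Here $h_a$ and $\tau_a$ can be computed in constant time, and $\lambda=|q_j-q_{j-1}|^2>0$ is common to the entire row. Exchanging $P$ and $Q$ turns every statement about rows into one about columns.

\section{Stable routes}\label{sec:stable}

We describe a matching by the points at which it crosses the grid lines, and then ask that these points cannot be improved.

\paragraph{Routes}
A \emph{box} consists of two cells $(i_0,j_0)\leq(i_1,j_1)$ and two points $s\leq t$, with $s$ in the first cell and $t$ in the second. Its \emph{lines} are $x=i$ for $i_0\leq i<i_1$ and $y=j$ for $j_0\leq j<j_1$. Its \emph{vertices} are the intersections of these lines. The \emph{full box} has cells $(1,1)$ and $(m,n)$ and points $(0,0)$ and $(m,n)$.

A \emph{corridor} is a sequence of cells from $(i_0,j_0)$ to $(i_1,j_1)$ in which each step goes one cell to the right or one cell up. The \emph{gate} of a step is the common side of its two cells, clipped to the rectangle spanned by $s$ and $t$; it is never empty. We identify a gate by its two cells. Thus it is either vertical or horizontal and belongs to exactly one line, even if it is clipped to a point. Every corridor has one gate for each line of the box. A \emph{run} of a corridor consists of all its vertical gates in one row, or all its horizontal gates in one column. The gates of a run are consecutive and project to the same interval, the \emph{range} of the run.

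A \emph{placement} on some of the gates of a corridor picks a point on each, such that the points are non-decreasing in the order of the corridor. Its \emph{height} is the largest value of these points, or $-\infty$ if there are none. A \emph{route} $\rho$ is a corridor with a placement on all its gates. For a line $\ell$, we write $\rho(\ell)$ for the pair of gate and point that $\rho$ uses for $\ell$, and $f_\rho(\ell)$ for the value of that point.

\begin{definition}[Stability]\label{def:stable}
Let $\rho$ and $\rho'$ be routes of the same box, and let $W$ be the set of lines $\ell$ with $\rho(\ell)\neq\rho'(\ell)$. Route $\rho'$ \emph{improves} $\rho$ if $W\neq\emptyset$ and
\[ \max_{\ell\in W}f_{\rho'}(\ell)<\max_{\ell\in W}f_\rho(\ell). \]
A route is \emph{stable} in a family of corridors if its corridor is in the family and no route whose corridor is in the family improves it.
\end{definition}
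Two facts follow directly from the definition.
\begin{description}
\item[(S1)] If $\rho'$ has smaller height than $\rho$, then $\rho'$ improves $\rho$.
\item[(S2)] If $\rho'$ improves $\rho$ and $\rho$ has height at most $w$, then $\rho'$ has height at most $w$, and $\rho'(\ell)=\rho(\ell)$ for every line $\ell$ with $f_{\rho'}(\ell)=w$.
\end{description}

\begin{lemma}\label{lem:stable}
Let $\rho$ be a route of the full box that is stable in the family of all corridors. The polygonal path from $(0,0)$ through the points of $\rho$ to $(m,n)$ is a locally correct \fm.
\end{lemma}
\begin{proof}
Let $C_0,\ldots,C_k$ be the cells and $z_1,\ldots,z_k$ the points of $\rho$, and put $z_0=(0,0)$ and $z_{k+1}=(m,n)$. The path is monotone and its segment $z_rz_{r+1}$ lies in $C_r$. Consider a subpath from $u\in z_pz_{p+1}$ to $v\in z_qz_{q+1}$, with $p\leq q$, and let $M$ be the maximum of $f$ on it. Suppose that $f<M$ on some monotone path $\pi$ from $u$ to $v$. Then $f(u),f(v)<M$, so by convexity $M=f(z_r)$ for some $r$ with $p<r\leq q$.

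We follow $\pi$ to construct steps from $C_p$ to $C_q=(i',j')$, starting at $u\in C_p$. Assume we have reached a point of $\pi$ in a cell $C=(i,j)\leq C_q$ with $C\neq C_q$. Let $z=(x,y)$ be the first point of $\pi$ from there on such that
\[ (i<i' \text{ and } x\geq i) \quad\text{or}\quad (j<j' \text{ and } y\geq j). \]
This point exists because $v$ satisfies the condition. We have $x\leq i$: by continuity if $i<i'$, and by $z\leq v$ if $i=i'$. Likewise $y\leq j$. Hence $z$ lies on the right side of $C$ with $i<i'$, or on the top side of $C$ with $j<j'$. We step across that side, place $z$ on its gate, and continue from $z$.

Replace the part of $\rho$ between $C_p$ and $C_q$ by these steps and points. The result is a route $\rho'$, since $z_p\leq u$ and $v\leq z_{q+1}$. Wherever $\rho'$ differs from $\rho$, its value is less than $M$, and it does differ on the line of $z_r$. So $\rho'$ improves $\rho$, a contradiction.
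\end{proof}

\paragraph{Events}
The \emph{weight} $w(e)$ of a set $e$ of gates of a corridor is the minimum height of a placement on $e$. An \emph{event} is either a single gate, or a pair of gates in one run whose weight is strictly larger than the weight of each of the two. These correspond to the critical events of types B and C in~\cite{lcfm}. Weights and events depend only on the gates and the box, and not on the rest of the corridor. A corridor \emph{contains} an event if it uses all its gates.

\begin{lemma}\label{lem:rigid}
An event $e$ has exactly one placement of height at most $w(e)$. Each point of this placement has value $w(e)$ and can be computed in constant time.
\end{lemma}
\begin{proof}
For a single gate this follows from~\eqref{eq:parabola}. Let $e$ consist of the gates for $x=a$ and $x=b$, with $a<b$, in a run with range $J$. Let $u_a$ and $u_b$ minimize $g_a$ and $g_b$ on $J$, so that $g_a(u_a),g_b(u_b)<w(e)$. Take a placement $y_a\leq y_b$ of height at most $w(e)$. By convexity, moving $y_a$ any positive fraction of the way to $u_a$ makes its value less than $w(e)$, and the same holds for $y_b$ and $u_b$.

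If $y_a<y_b$, then two such small moves give a placement of height less than $w(e)$, which is impossible. So $y_a=y_b$. If $g_a(y_a)<w(e)$, then moving both points slightly toward $u_b$ gives the same contradiction. Hence $g_a(y_a)=w(e)$, and symmetrically $g_b(y_b)=w(e)$. The common coordinate is therefore a zero of $g_a-g_b$. This function is affine by~\eqref{eq:parabola}. It is not identically zero, as otherwise the pair would weigh the same as each gate. So the zero is unique.
\end{proof}

\begin{lemma}\label{lem:cost}
If all events contained in a corridor $K$ have weight at most $w$, then there is a route with corridor $K$ and height at most $w$.
\end{lemma}
\begin{proof}
Consider a run of $K$, say in a row, with range $J$. For each of its gates $a$, the set $\{y\in J: g_a(y)\leq w\}$ is a non-empty interval $[l_a,r_a]$. Each pair $a<b$ has weight at most $w$, whether or not it is an event, so $l_a\leq r_b$. Hence $y_b=\max_{a\leq b}l_a$ defines a placement on the run of height at most $w$.

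Consecutive gates in different runs lie on the left and top sides of a cell, or on its bottom and right sides. Any two points on such gates are correctly ordered. Thus the placements on the runs combine into a route.
\end{proof}

\section{Algorithm for locally correct \fm s}\label{sec:algorithm}

Our main result is the following theorem. We prove it in this section, except for one data structure that is deferred to Section~\ref{sec:runs}.

\begin{theorem}\label{thm:main}
For any two polygonal curves with $m$ and $n$ edges, a locally correct \fm\ can be computed deterministically in $O(mn\log N)$ time and $O(N)$ space, where $N=m+n$.
\end{theorem}

\paragraph{Base case}
A box with a single row or a single column has only one corridor, so only the placement has to be chosen.

\begin{lemma}\label{lem:base}
For a box with $k$ lines and a single row or column, a stable route can be computed in $O((k+1)\log N)$ time and $O(k+1)$ space.
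\end{lemma}
\begin{proof}
Assume $k\geq1$ and that the gates form a run in a row, with range $J$. For a non-empty set $X$ of gates, let $G_X=\max_{a\in X}g_a$. This function is strictly convex. We call its minimizer $\kappa(X)$ on $J$ the \emph{center} of $X$. Outside the interval between $\kappa(X)$ and $\kappa(Y)$, both $G_X$ and $G_Y$ decrease toward that interval. Therefore
\begin{equation}\label{eq:mean}
\kappa(X\cup Y)\text{ lies between }\kappa(X)\text{ and }\kappa(Y).
\end{equation}
We partition the gates into blocks from left to right. Each gate is appended as a new block, and while the last block has a smaller center than its predecessor, we merge the two. In the end the centers are non-decreasing. We place every gate $a$ at the center $y_a$ of its block.

\emph{Invariant.} In every block $X$, each non-empty prefix has center at least $\kappa(X)$ and each non-empty suffix has center at most $\kappa(X)$. To see this, let $X=X_1X_2$ result from a merge, so $\kappa(X_2)\leq\kappa(X)\leq\kappa(X_1)$. A prefix of $X_1$ has center at least $\kappa(X_1)\geq\kappa(X)$. Any other proper prefix is $X_1Y$, where $X_2=YZ$. Suppose $\kappa(X_1Y)<\kappa(X)$. Then $\kappa(Z)\geq\kappa(X)$ by~\eqref{eq:mean}, and the invariant for $X_2$ gives $\kappa(Y)\geq\kappa(Z)\geq\kappa(X)$. Now~\eqref{eq:mean} yields $\kappa(X_1Y)\geq\kappa(X)$, a contradiction. Suffixes are symmetric.

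\emph{Stability.} Let $(y'_a)$ be another placement, let $W$ be the set of gates where it differs, and let $a\in W$ maximize $g_a(y_a)$. By symmetry assume $y'_a>y_a$. Let $Y$ be the suffix of the block of $a$ that starts at $a$. Every $b\in Y$ has $y'_b\geq y'_a>y_a=y_b$, so $Y\subseteq W$. Since $\kappa(Y)\leq y_a$, we have $G_Y(y'_a)>G_Y(y_a)$. Choose $b\in Y$ with $g_b(y'_a)=G_Y(y'_a)$. Then $g_b(y'_a)>g_b(y_a)$, so $g_b$ increases beyond $y'_a$. Hence $g_b(y'_b)\geq G_Y(y'_a)>g_a(y_a)$, and the other placement is no improvement.

\emph{Time.} By~\eqref{eq:parabola}, $G_X(y)-\lambda y^2$ is an upper envelope of affine functions. We store the functions on this envelope, sorted by slope, in a level-linked $(2,4)$-tree~\cite{hm}. Such a tree supports updates at a known position in $O(1)$ amortized time, and searches that end $r$ places from a known position in $O(\log(r+2))$ time.

Consider a merge that produces a block of $k''$ gates, where the smaller of the two blocks has $k'$ gates. We insert the functions of the smaller block, in order, into the tree of the other. By concavity of the logarithm this takes $O(k'\log(k''/k'))$ time. We charge $O(\log(k''/k'))$ to each gate of the smaller block; the charges to one gate telescope to $O(\log k)$. Next, we repeatedly delete a function that nowhere exceeds the maximum of its neighbors in the list. When no such function remains, the list is the envelope. Only functions with a new neighbor need to be tested, so there are $O(1)$ tests per update, and each function is deleted in this way at most once. Finally, a binary search on the convex function $G_X$ finds the new center. There are fewer than $k$ merges, and the bound follows.
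\end{proof}

\paragraph{Bands}
For a corridor $K$, let $\row_K(i)$ be the row of its gate for $x=i$, and let $\col_K(j)$ be the column of its gate for $y=j$. Both functions are non-decreasing. Let $A(K)$ be the set of vertices $(i,j)$ of the box such that $K$ crosses $x=i$ before $y=j$. These are the vertices above $K$, and
\begin{equation}\label{eq:above}
(i,j)\in A(K)\iff\row_K(i)\leq j\iff\col_K(j)>i .
\end{equation}
The map $K\mapsto A(K)$ is a bijection between the corridors and the sets of vertices that are closed under moving left and up within the box.

We write $K\preceq K'$ if $A(K)\supseteq A(K')$. By~\eqref{eq:above}, this implies $\row_K\leq\row_{K'}$ and $\col_K\geq\col_{K'}$. For $L\preceq U$, the \emph{band} $[L,U]$ is the family of corridors $K$ with $L\preceq K\preceq U$. A gate used by both $L$ and $U$ is used by every corridor of the band. The next lemma shows that forbidding an event on one side of a band again leaves a band.

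\begin{lemma}\label{lem:push}
Let $L\preceq U$, and let $e$ be an event contained in $U$ but not in $L$. The corridors of $[L,U]$ that do not contain $e$ form a band $[L,U']$. The set $A(U')$ arises from $A(U)$ by adding a vertex $v\in A(L)\setminus A(U)$, which is determined by $e$, and all vertices obtained from $v$ by moving left and up.
\end{lemma}
\begin{proof}
Let $K\in[L,U]$. Suppose first that $e$ consists of the gates for $x=a$ and $x=b$ in row $j$, where $a\leq b$. Then $\row_K(a)\leq\row_K(b)\leq\row_U(b)=j$. So $K$ avoids $e$ if and only if $\row_K(a)\leq j-1$, and we put $v=(a,j-1)$.

Suppose instead that $e$ consists of the gates for $y=a$ and $y=b$ in column $i$, where $a\leq b$. Then $i=\col_U(a)\leq\col_K(a)\leq\col_K(b)$. So $K$ avoids $e$ if and only if $\col_K(b)>i$, and we put $v=(i,b)$.

In both cases $v$ is a vertex of the box, because $L$ avoids $e$. By~\eqref{eq:above}, $K$ avoids $e$ if and only if $v\in A(K)$. In particular, $v\in A(L)\setminus A(U)$. Since $A(K)$ contains $A(U)$ and is closed under moving left and up, $v\in A(K)$ is equivalent to $A(K)\supseteq A(U')$.
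\end{proof}
We say that $U'$ results from \emph{pushing} $U$ past $e$. Exchanging $P$ and $Q$ reverses $\preceq$. Hence we can likewise push $L$ past an event that $U$ does not contain.

\paragraph{Splitting}
Let $\Gamma$ be a gate of both $L$ and $U$ in a box $B$, leading from cell $C$ to cell $C'$, and let $z\in\Gamma$. \emph{Splitting} at $(\Gamma,z)$ creates a box $B_1$ with cells $(i_0,j_0)$ and $C$ and points $s$ and $z$, and a box $B_2$ with cells $C'$ and $(i_1,j_1)$ and points $z$ and $t$. Each line of $B$, other than that of $\Gamma$, goes to exactly one of them. For $r=1,2$, let $L_r$ and $U_r$ be the parts of $L$ and $U$ in $B_r$.

All corridors through $\Gamma$ cross the lines of $B_1$ first, then the line of $\Gamma$, and then the lines of $B_2$. So their sets $A(\cdot)$ can differ only in vertices of $B_1$ and $B_2$. It follows that the routes in $[L,U]$ that use $(\Gamma,z)$ are exactly the concatenations of a route in $[L_1,U_1]$, the pair $(\Gamma,z)$, and a route in $[L_2,U_2]$.

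Algorithm~\ref{alg:main} combines the two operations. We call it on the full box, with $U$ following the first column and the last row, and $L$ following the first row and the last column. This band contains all corridors.

\begin{algorithm}[t]
\caption{$\texttt{StableRoute}(B,L,U)$}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $B$ is a box with corridors $L\preceq U$
\ENSURE A route of $B$ that is stable in $[L,U]$
\IF{$B$ has a single row or a single column}
  \RETURN the route of Lemma~\ref{lem:base}
\ENDIF
\STATE $e\leftarrow$ any heaviest event among those contained in $L$ or in $U$\label{line:heaviest}
\IF{$L$ does not contain $e$}
  \STATE Push $U$ past $e$, giving $U'$
  \RETURN $\texttt{StableRoute}(B,L,U')$
\ELSIF{$U$ does not contain $e$}
  \STATE Push $L$ past $e$, giving $L'$
  \RETURN $\texttt{StableRoute}(B,L',U)$
\ELSE
  \STATE $(\Gamma,z)\leftarrow$ the first gate of $e$ and its point from Lemma~\ref{lem:rigid}
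  \STATE Split at $(\Gamma,z)$
  \STATE $\rho_1\leftarrow\texttt{StableRoute}(B_1,L_1,U_1)$
  \STATE $\rho_2\leftarrow\texttt{StableRoute}(B_2,L_2,U_2)$
  \RETURN $\rho_1$, followed by $(\Gamma,z)$, followed by $\rho_2$
\ENDIF
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness}
Together with Lemma~\ref{lem:stable}, the following lemma shows that this call yields a locally correct \fm. Ties in line~\ref{line:heaviest} may be broken arbitrarily.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns a route that is stable in $[L,U]$.
\end{lemma}
\begin{proof}
We use induction on the number of lines of $B$ plus $|A(L)\setminus A(U)|$, which is smaller in every recursive call. Lemma~\ref{lem:base} covers boxes with a single row or column. For any other box, let $\rho$ be the returned route and let $w=w(e)$. By Lemma~\ref{lem:cost} and the choice of $e$, each of $L$ and $U$ has a route of height at most $w$. The corridor of $\rho$ lies in $[L,U]$ by construction. Suppose that a route $\rho'$ in $[L,U]$ improves $\rho$.

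\emph{Case (a): the algorithm pushes.} By symmetry, assume it pushes $U$. By induction, $\rho$ is stable in $[L,U']$. This band contains $L$, so $\rho$ has height at most $w$ by (S1). By (S2), so does $\rho'$. The corridor of $\rho'$ cannot lie in $[L,U']$, and thus it contains $e$ by Lemma~\ref{lem:push}. By Lemma~\ref{lem:rigid}, $\rho'$ has value exactly $w$ on each gate of $e$. Now (S2) shows that $\rho$ uses these gates too. But no corridor of $[L,U']$ contains $e$, a contradiction.

\emph{Case (b): the algorithm splits.} Every corridor of $[L,U]$ contains $e$. By Lemma~\ref{lem:rigid}, every route in $[L,U]$ of height at most $w$ therefore uses $(\Gamma,z)$, and $f(z)=w$. Such a route exists, so both $[L_1,U_1]$ and $[L_2,U_2]$ have a route of height at most $w$. By induction and (S1), $\rho_1$ and $\rho_2$ have height at most $w$. The same then holds for $\rho$ and, by (S2), for $\rho'$. Hence $\rho'$ uses $(\Gamma,z)$ and decomposes into routes $\rho'_1$ in $[L_1,U_1]$ and $\rho'_2$ in $[L_2,U_2]$. Among the lines where $\rho$ and $\rho'$ differ, take one that maximizes $f_\rho$, and let $B_r$ be the box it belongs to. Then $\rho'_r$ improves $\rho_r$, contradicting the induction hypothesis.
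\end{proof}

\paragraph{Finding the heaviest event}
A run of $k$ gates can contain $\Theta(k^2)$ events, so we represent them implicitly. The following lemma is proved in Section~\ref{sec:runs}.

\begin{lemma}\label{lem:runs}
A run can be stored in space linear in its length such that, starting from the empty run, inserting or deleting a gate at either end takes $O(\log N)$ amortized time. The structure does not depend on the range of the run. Given the range, it reports a heaviest event of the run in $O(\log N)$ time.
\end{lemma}
We call such an insertion or deletion a \emph{run update}. The \emph{position} of a gate that leaves cell $(i,j)$ is $i+j-1$. All corridors of a box occupy the same interval of positions. The boxes that are being processed or are waiting to be processed have disjoint intervals and disjoint sets of lines.

We can therefore keep the upper corridors of all these boxes in two shared arrays, one indexed by position and one by line. Every run has a structure from Lemma~\ref{lem:runs}, to which its gates point. We record a heaviest event of each run at the position of its first gate. A static balanced tree over the positions maintains the heaviest record in each subtree. The lower corridors are stored in the same way. Boxes with a single row or column need no run structures or records.

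Line~\ref{line:heaviest} now consists of two range maximum queries and takes $O(\log N)$ time. Testing whether $L$ or $U$ contains $e$ takes constant time. When a run or its range changes, its record is renewed in $O(\log N)$ time.

\paragraph{Execution time}
It remains to bound the work for pushing and splitting.

\begin{lemma}\label{lem:pushtime}
There are $O(mn)$ pushes, and they take $O(mn\log N)$ time in total.
\end{lemma}
\begin{proof}
We push $U$ by applying the following procedure to the vertex $v$ of Lemma~\ref{lem:push}: if $(i,j)$ is a vertex of the box and is not in $A(U)$, then recurse on $(i-1,j)$ and on $(i,j+1)$, and afterwards add $(i,j)$ to $A(U)$. Membership is tested with~\eqref{eq:above}. We call each addition a \emph{flip}. A push makes at least one flip, and the number of recursive calls is linear in the number of flips.

The set $A(U)$ describes a corridor both before and after a flip. The flip exchanges two consecutive steps: an upward step from cell $(i,j)$ and a rightward step from cell $(i,j+1)$. Of the two old gates, the first ends a run and the second begins a run. Of the two new gates, the first is appended to the preceding run or forms a new run, and the second is prepended to the following run or forms a new run. Thus a flip needs four run updates and $O(\log N)$ further time. Pushing $L$ is symmetric.

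The sum of $|A(L)\setminus A(U)|$ over the current boxes is initially $(m-1)(n-1)$. A flip decreases it by one, and a split leaves it unchanged. So there are at most $(m-1)(n-1)$ flips.
\end{proof}

\begin{lemma}\label{lem:splittime}
There are fewer than $N$ splits, and they take $O(mn\log N)$ time in total.
\end{lemma}
\begin{proof}
Each split removes one of the $N-2$ lines. Consider a split at a vertical gate $\Gamma$ in row $j$. The point $z$ has an integer $x$-coordinate and lies in row $j$. Hence the new clipping affects only the vertical gates in that row. In each of $L$ and $U$, only the run through $\Gamma$ has to be treated. We divide this run as follows and then renew $O(1)$ records.

If $j=j_0$, then $B_1$ has a single row. We delete its gates and $\Gamma$ from the front of the run, and keep the structure for $B_2$. The case $j=j_1$ is symmetric. The lines of the deleted gates never enter a run structure again, so these cases cause $O(N)$ run updates overall.

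If $j_0<j<j_1$, we call row $j$ \emph{inner} in $B$. In this case we build both new structures from scratch, with $O(m)$ run updates. In any split, a row that is inner in one part was inner in the original box and is not inner in the other part. After the present split, row $j$ is inner in neither part. So this case occurs at most once per row and causes $O(mn)$ run updates overall.

Splits at horizontal gates are symmetric, and $N\leq mn+1$.
\end{proof}

Initialization takes $O(N)$ run updates. By Lemmas~\ref{lem:pushtime} and~\ref{lem:splittime}, line~\ref{line:heaviest} is executed $O(mn)$ times. There are fewer than $N$ base cases and their sets of lines are disjoint, so they take $O(N\log N)$ time by Lemma~\ref{lem:base}. The total time is thus $O(mn\log N)$.

The run structures hold fewer than $2N$ gates at any moment. We implement the call after a push as a loop. The remaining recursions have depth $O(N)$ and use constant space per level, and the output is written to an array indexed by position. The total space is thus $O(N)$. This proves Theorem~\ref{thm:main}, given Lemma~\ref{lem:runs}.

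\paragraph{Further restrictions}
Maheshwari~\etal~\cite[Section~4]{integral} define \emph{locally optimal} matchings, which are locally correct and change the matched distance as quickly as possible between its maxima. They transform a locally correct matching of two curves in the plane into a locally optimal one in $O(N)$ time. With Theorem~\ref{thm:main}, these matchings can therefore also be computed in $O(N^2\log N)$ time.

\section{Maintaining the heaviest event of a run}\label{sec:runs}

We now prove Lemma~\ref{lem:runs} for a run in a row. We name gates by their $x$-coordinates and regard the parabolas $g_a$ of~\eqref{eq:parabola} as functions on all of $\R$.

\paragraph{Truncated functions}
For each gate $a$, let
\[ D_a(y)=g_a(\min\{y,\tau_a\}) \qquad\text{and}\qquad I_a(y)=g_a(\max\{y,\tau_a\}). \]
These are the minima of $g_a$ on $(-\infty,y]$ and on $[y,\infty)$. So $D_a$ is non-increasing and $I_a$ is non-decreasing. For gates $a<b$, put
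\[ c(a,b)=\min_{y\in\R}\max\{D_a(y),I_b(y)\}=\min_{y\leq y'}\max\{g_a(y),g_b(y')\}. \]
This number does not depend on the range. If the range is $J=[\alpha,\beta]$, then
\begin{equation}\label{eq:weights}
\begin{aligned}
w(\{a\})&=\max\{I_a(\alpha),D_a(\beta)\},\\
w(\{a,b\})&=\max\{w(\{a\}),\,w(\{b\}),\,c(a,b)\}.
\end{aligned}
\end{equation}
The first equation follows by distinguishing $\tau_a<\alpha$, $\tau_a\in J$, and $\tau_a>\beta$. In the second, ``$\geq$'' is clear. For ``$\leq$'', let $[l_a,r_a]$ and $[l_b,r_b]$ be the intervals of $\R$ on which $g_a$ and $g_b$ are at most the right-hand side. Both meet $J$, and $l_a\leq r_b$. Hence $\max\{l_a,\alpha\}\leq\min\{r_b,\beta\}$, and these two coordinates form the required placement.

By~\eqref{eq:weights}, it suffices to find a heaviest single gate and a pair $a<b$ that maximizes $c(a,b)$. If $c(a,b)$ is strictly larger than the weight of that gate, then the pair is an event and is heaviest. Otherwise the single gate is a heaviest event.

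\paragraph{Envelopes}
For a non-empty set $X$ of gates, let $D_X=\max_{a\in X}D_a$ and $I_X=\max_{a\in X}I_a$. We divide each of these envelopes into \emph{pieces}: intervals on which it equals the function of one gate. The breakpoints between pieces are stored, with their two adjacent functions, in a balanced search tree that supports splitting and joining in logarithmic time~\cite{tarjan}.

\begin{lemma}\label{lem:insert}
Adding a gate to $X$, or undoing the latest addition that has not been undone, takes $O(\log N)$ time on $D_X$ and $I_X$. The space is $O(|X|)$.
\end{lemma}
\begin{proof}
We treat $I_X$; reflecting $y$ gives the claim for $D_X$. The derivative of $I_a$ is $2\lambda\max\{y-\tau_a,0\}$. Hence $I_b-I_a$ is non-decreasing if $\tau_b\leq\tau_a$. We maintain that, from left to right, the pieces have non-increasing $\tau$.

Let $b$ be the new gate. Let $\hat y\in[-\infty,\infty]$ separate the pieces with $\tau_a>\tau_b$ from the others. The difference $I_b-I_X$ is non-decreasing to the left of $\hat y$ and non-increasing to its right. So the set $Z$ on which it is positive is either empty or an open interval that contains $\hat y$ (or extends to $\hat y$, if that is infinite). One binary search finds $\hat y$. Two more find the pieces that contain the ends of $Z$, and the ends are then computed in constant time.

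If $Z$ is not empty, we split off the breakpoints in its closure and make it a new piece. This preserves the order of the pieces and creates at most two breakpoints. We keep the removed subtree with $b$, so that $O(1)$ splits and joins undo the change. Every stored breakpoint was created by a gate currently in $X$, which gives the space bound.
\end{proof}

\begin{lemma}\label{lem:cross}
Let all gates of $X$ precede all gates of $Y$. Given $D_X$ and $I_Y$, a pair $(a,b)\in X\times Y$ that maximizes $c(a,b)$ can be found in $O(\log N)$ time.
\end{lemma}
\begin{proof}
The function $D_X-I_Y$ is continuous and non-increasing, and it goes from $+\infty$ to $-\infty$. Let $y^*$ be its smallest zero and let $M=D_X(y^*)=I_Y(y^*)$. Evaluating at $y^*$ shows that $c\leq M$ on $X\times Y$. Let $a$ and $b$ be the gates of pieces of $D_X$ and $I_Y$ that contain $y^*$. Then $D_a\geq M$ to the left of $y^*$ and $I_b\geq M$ to its right, so $c(a,b)=M$. It thus suffices to locate $y^*$ in both trees.

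We descend the trees simultaneously. Let $u$ be the current breakpoint of $D_X$ and $v$ that of $I_Y$. If $D_X(u)>I_Y(v)$, then by monotonicity $D_X>I_Y$ at $\min\{u,v\}$, so $y^*>\min\{u,v\}$. Otherwise $D_X\leq I_Y$ at $\max\{u,v\}$, so $y^*\leq\max\{u,v\}$. In either case we descend one level in one tree.

When one search ends, we know that envelope on a closed interval containing $y^*$. A breakpoint of the other envelope that lies outside this interval is compared with $y^*$ directly. For one inside, we evaluate both envelopes there in constant time. This completes the other search.
\end{proof}

\paragraph{Updates at both ends}
We use the standard simulation of a double-ended queue by two stacks. The front stack holds a prefix $X$ of the run, with the first gate on top. The back stack holds the remaining gates $Y$, with the last gate on top. Each stack maintains both its envelopes by Lemma~\ref{lem:insert}.

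Each stack entry also stores a pair that maximizes $c$ among its own gate and the gates below it, if there are any. A newly added gate precedes or follows all gates in its stack. So Lemma~\ref{lem:cross}, with one of the sets a singleton, finds the best pair that involves the new gate. We compare this pair with the one stored in the entry below. Hence every stack operation takes $O(\log N)$ time.

If a deletion finds its stack empty, we rebuild both stacks from the gates that remain after the deletion, with sizes differing by at most one. With the absolute difference of the two sizes as potential, a run update needs $O(1)$ amortized stack operations.

To answer a query with range $[\alpha,\beta]$, we evaluate $I_X$ and $I_Y$ at $\alpha$, and $D_X$ and $D_Y$ at $\beta$, skipping an empty stack. By~\eqref{eq:weights}, the largest value identifies a heaviest single gate. A pair that maximizes $c$ is either stored on top of one of the stacks or is found by Lemma~\ref{lem:cross} applied to $X$ and $Y$. The query takes $O(\log N)$ time. This proves Lemma~\ref{lem:runs} and completes the proof of Theorem~\ref{thm:main}.

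\section{Conclusion}\label{sec:conclusion}

We have shown that a locally correct \fm\ can be computed in $O(N^2\log N)$ time and linear space. This improves the bound of Buchin~\etal~\cite{lcfm} by a factor $N$ and answers their question. The saving comes from passing a band of corridors down the recursion, so that no part of the diagram is swept twice. As a by-product, the algorithm obtains the \fd\ within the bound of Alt and Godau, without randomization or parametric search.

\paragraph{Future work}
A polylogarithmic gap to the fastest algorithm for the distance alone~\cite{chanhair} remains. We do not know whether a locally correct matching can be found in $O(N^2)$ time, as in the discrete case, or even faster.

Our matchings are linear inside cells, so they depend on how the curves are sampled. It is natural to ask whether bands also lead to a near-quadratic algorithm for Rote's lexicographic matchings~\cite{rote}, which do not have this dependence.

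\end{document}
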